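\documentclass[pra,twocolumn,nofootinbib,amsmath,amssymb]{revtex4}
\begin{document}
\title{On the accuracy of the optical value of the proton charge radius\\
when some of the experiments are wrong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eight measurements in ordinary hydrogen, published since 2017, have
superseded the spectroscopic data behind the proton-radius puzzle. They
are mutually inconsistent, and the best optical radius, $0.8406(15)$~fm,
rests on one of them. We show that a single faulty experiment is unlikely
to explain the scatter (probability at most $1.1\%$). We then evaluate
the data by a procedure whose confidence level is proved to hold if any
two experiments, the most accurate one included, are wrong by arbitrary
amounts. With the present theory of the Lamb shift and without muonic
data, we find $R_p=0.8424(12)$~fm and
$cR_\infty=3\,289\,841\,960\,249.5(3.7)$~kHz. To our knowledge these are
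the most accurate values from ordinary atoms. The uncertainty of the
radius is close to the limit of $0.0011$~fm that would apply if all eight
experiments were sound. If three experiments are allowed to be wrong, the
result is $0.8431(27)$~fm. Both values agree with that from muonic
hydrogen.
\end{abstract}
\maketitle

\section{Introduction}

The proton-radius puzzle began when the Lamb shift in muonic hydrogen
\cite{mu} gave an rms charge radius $R_p$ about $4\%$ below the accepted
one. In 2014 Karshenboim \cite{K} examined the spectroscopic side of the
conflict. He found a tension between the two dominant experiments
\cite{paris1,paris2}, both from Laboratoire Kastler Brossel (LKB), and
concluded that ordinary hydrogen and deuterium fixed the radius only to
$0.85$--$0.89$~fm. That interval was an estimate with no confidence level
attached, and he warned that the true value could lie outside it.

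Eight new results have appeared since, not counting superseded ones.
Three are from the Max-Planck-Institut f\"ur Quantenoptik (MPQ)
\cite{A,C,E}, two from Colorado State University (CSU) \cite{B,D}, and
one each from York University \cite{F}, ETH Z\"urich \cite{G} and LKB
\cite{H}. The best is the measurement of the $2s-6p$ transition \cite{A},
which gives $R_p=0.8406(15)$~fm and confirms the muonic value. The theory
has also advanced. The two-loop \cite{YHK,CP}, three-loop \cite{Liu} and
recoil \cite{MP} terms that limited it have been calculated. As we show
below, they turn the $2s-6p$ value into $0.8421(14)$~fm.

The difficulty raised in \cite{K} remains, because the new results
disagree with each other. The CODATA 2022 adjustment \cite{codata}, which
precedes Refs.~\cite{A,B,G}, expanded all spectroscopic uncertainties by
a factor of 1.7 and obtained $0.8529(43)$~fm from ordinary atoms. A
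common expansion factor applied to the eight new results gives
$0.8434(22)$~fm, which is less accurate than the best input. Relying on
that input alone, on the other hand, leaves no protection against the
kind of error that caused the puzzle. Averages based on heavy-tailed
distributions \cite{TM} offer some protection, but they require a
probability law for the overlooked errors.

Here we assume only an upper limit on the number of wrong experiments. We
do not specify which they are, nor the size, sign or correlation of their
errors. The statistical construction, a union of confidence intervals
over pretested subsets, was given by Kang {\em et al.\/} \cite{Kang} for
invalid instrumental variables. Related ideas are Marzullo's
fault-tolerant intervals \cite{Marzullo} and Cox's largest consistent
subset \cite{Cox}. Our contribution is the determination itself. We bring
all eight results to a common theoretical basis, sharpen the $2s-6p$
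input, bound the number of wrong experiments from below, and obtain a
radius that is more accurate than the $2s-6p$ value without presupposing
that this value is correct.

\section{Reduction of the hydrogen transitions to the Rydberg constant
and the proton charge radius}

The published radii cannot be averaged as they stand, since they were
extracted with different theories. For instance, Refs.~\cite{A} and
\cite{B} use different values of the two-loop self-energy, which matters
at the level of $0.001$~fm \cite{CP}. We therefore work with
\begin{equation}
y=cR_\infty-3\,289\,841\,960\,250~{\rm kHz}
\end{equation}
and convert to $R_p$ at the end. All energies are in frequency units.

A transition frequency has the form
\begin{eqnarray}\label{eq:f}
f(nl-n'l')&=&\rho\,cR_\infty\left(\frac1{n^2}-\frac1{n'^2}\right)
\nonumber\\
&&+E_L(n'l')-E_L(nl)+\dots\;,
\end{eqnarray}
where $\rho=M/(M+m)=0.999\,456$ and $E_L$ is the Lamb shift. The omitted
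terms, the Lamb shifts for $l\neq0$ and the differences \cite{K97,JCP}
\begin{equation}
\Delta(n)=n^3E_L(ns)-E_L(1s)
\end{equation}
are calculable without accurate values of $R_\infty$ and $R_p$. The
unknowns are thus $y$ and $E_L(1s)$. The $1s-2s$ frequency
\cite{Parthey} is exact for our purposes and serves as the anchor. Keeping
it fixed requires $\frac34\rho\,\delta y=\frac78\,\delta E_L(1s)$, or
\begin{equation}\label{eq:anchor}
\delta E_L(1s)=\tfrac67\,\rho\,\delta y\;.
\end{equation}
Any other frequency then varies as $\delta f=K\,\delta y$, with
\begin{equation}\label{eq:K}
K=\rho\left[\frac1{n^2}-\frac1{n'^2}
-\frac67\left(\frac{\delta_{l0}}{n^3}-\frac{\delta_{l'0}}{n'^3}\right)
\right].
\end{equation}
Each measurement $f_i$ yields a partial value
\begin{equation}\label{eq:yi}
y_i=y_0+(f_i-f_i^{0})/K_i\;,
\end{equation}
where $f_i^0$ is calculated at any reference point $y_0$ that satisfies
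the anchor. We take the point given in \cite{A},
$R_\infty=10\,973\,731.568\,1523$~m$^{-1}$ ($y_0=-1.43$~kHz) and
$E_L(1s)=8\,172\,744.1$~kHz. The $y_i$ depend neither on this choice nor
on any contribution proportional to $\delta_{l0}/n^3$.

For five experiments we use the published value of $R_\infty$, which was
obtained with the same anchor. The other three are treated as follows.

{\em The $2s-6p$ transition.\/} Two fine-structure components, $f_{1/2}$
and $f_{3/2}$, were measured in \cite{A}, with uncertainties
$u_{1/2}=0.69$~kHz and $u_{3/2}=0.66$~kHz. The radius was derived there
from the centroid $f_c=\frac13f_{1/2}+\frac23f_{3/2}+{\rm const}$, for
which $f_c-f_c^0=0.00(48)$~kHz. The splitting $f_{3/2}-f_{1/2}$ exceeds
its accurately known theoretical value by $d=0.11$~kHz, with uncertainty
$u_d=0.97$~kHz. The errors of $f_c$ and $d$ are correlated,
\begin{equation}
{\rm cov}(f_c,d)=\frac{u_{3/2}^2-u_{1/2}^2}{2}+\frac{u_d^2}{6}
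=0.137~{\rm kHz}^2\;.
\end{equation}
Since $d$ has zero mean, $f_c-\beta d$ is unbiased for any $\beta$. Its
variance is smallest at $\beta={\rm cov}(f_c,d)/u_d^2=0.145$, where it is
lower than that of $f_c$ by $0.020$~kHz$^2$. The residual becomes
$-0.02(46)$~kHz, and $K=\frac{29}{252}\rho$ gives $y=-1.6(4.0)$~kHz.

{\em The $2p_{1/2}-2s$ interval.\/} With $\Delta(2)=187\,225.70$~kHz
\cite{JCP} and $E_L(2p_{1/2})=-12\,835.99$~kHz \cite{JP}, we have
$f^0=1\,057\,832.22$~kHz. The measured value is
$1\,057\,829.8(3.2)$~kHz \cite{F}, and $K=\frac3{28}\rho$.

{\em The ionization frequency.\/} The result for the $1s$, $F=0$ level is
$3\,288\,087\,922\,407.2(3.7)(1.8)$~kHz \cite{G}, and $K=\frac17\rho$. We
add the two uncertainties in quadrature. The reference value is
\begin{equation}
f^0=b+\frac{hb^2}{2(M+m)c^2}-E_L(1s)+\tfrac34f_{\rm hfs}(1s)\;,
\end{equation}
with $b=\rho\,cR_\infty(1+\alpha^2/4+\alpha^4/8+\dots)$. With $\alpha$
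and $m/M$ from \cite{codata}, the four terms are
$3\,288\,095\,006\,041.2$, $23\,814.4$, $-8\,172\,744.1$ and
$1\,065\,304.3$~kHz, so that $f^0=3\,288\,087\,922\,415.8$~kHz. As a
check of the conventions, the analogous calculation for the $2s$ level
gives a $1s-2s$ centroid frequency of $2\,466\,061\,413\,187.0$~kHz, which
reproduces the anchor.

To convert $y$ into a radius we use the finite-size term of $E_L(1s)$,
which is $C_{\rm fs}R_p^2$ with
\begin{equation}
C_{\rm fs}=\frac23\,\alpha^4\rho^3\,\frac{mc^2}{h}
\left(\frac{mc}{\hbar}\right)^2=1564~{\rm kHz/fm}^2\;.
\end{equation}
In the theory of Maro\'n and Pachucki \cite{MP}, which incorporates
Refs.~\cite{CP,Liu}, the anchor is satisfied by $R_p=0.84076$~fm and
$y=-5.4$~kHz. Equation~(\ref{eq:anchor}) then gives
\begin{equation}\label{eq:Rp}
R_p^2=(0.84076~{\rm fm})^2
+\frac{6\rho}{7C_{\rm fs}}\,(y+5.4~{\rm kHz})\;.
\end{equation}
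That pair of values was selected in \cite{MP} by the muonic Lamb shift.
Here it is only a point on the curve (\ref{eq:Rp}), which is fixed by the
anchor and the theory of ordinary hydrogen.

The remaining theoretical uncertainty is small. The new radiative-recoil
terms \cite{MP} change $\Delta(2)$ and $\Delta(3)$ by about $0.15$~kHz. A
change $\delta$ in $\Delta(2)$ moves the $y_i$ of a $2s-nl$ transition by
about $\delta/(7K)$, so the effect is about $0.2$~kHz, and we do not
correct for it. The two-loop and recoil uncertainties of the $1s$ level,
85~Hz \cite{CP} and 53~Hz \cite{MP}, correspond to $0.1$~kHz in $y$. We
allow $0.3$~kHz, or $0.0001$~fm, in total. Added in quadrature, this does
not change the uncertainties quoted below.

\section{Averaging in the presence of unidentified systematic effects}

Let $\sigma_i$ be the stated uncertainty of $y_i$, and let ${\cal X}$ be
a family of sets of experiments, such as the 28 pairs. Our hypothesis is
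that for some unknown $X\in{\cal X}$ the results outside $X$ are
{\em sound\/}: they are independent and normal, with the true $y$ as
their mean and with standard deviations $\sigma_i$. Nothing is assumed
about the results in $X$. They may even depend on the sound ones.

For every $X\in{\cal X}$ we omit its members and calculate
\begin{gather}
\frac1{s_X^2}=\sum_{i\notin X}\frac1{\sigma_i^2}\;,\qquad
\bar y_X=s_X^2\sum_{i\notin X}\frac{y_i}{\sigma_i^2}\;,\nonumber\\
\chi_X^2=\sum_{i\notin X}\frac{y_i^2}{\sigma_i^2}
-\frac{\bar y_X^2}{s_X^2}\;.\label{eq:fit}
\end{gather}
We call $X$ {\em accepted\/} if $\chi^2_X$ does not exceed the upper
$\gamma$ quantile of the $\chi^2$ distribution with $7-|X|$ degrees of
freedom. The confidence set is
\begin{equation}\label{eq:I}
I=\bigcup_{X\ {\rm accepted}}
\bigl[\,\bar y_X-zs_X,\ \bar y_X+zs_X\,\bigr]\;,
\end{equation}
where $z$ is related to the confidence level $P$ by
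\begin{equation}\label{eq:z}
(1-\gamma)\,\bigl[2\Phi(z)-1\bigr]=P
\end{equation}
and $\Phi$ is the normal distribution function. We need three facts.

(i) {\em Under the hypothesis, $I$ contains the true value with
probability at least $P$.\/}

Take the $X$ whose complement is sound. The quantities
$v_i=(y_i-y)/\sigma_i$, $i\notin X$, form a standard normal vector, and
$e_i=s_X/\sigma_i$ form a unit vector. From (\ref{eq:fit}),
\begin{equation}
\frac{\bar y_X-y}{s_X}=e\cdot v\;,\qquad
\chi^2_X=|v|^2-(e\cdot v)^2\;.
\end{equation}
The distribution of $v$ is invariant under rotations. Hence the first
quantity is standard normal, the second follows the $\chi^2$ law with
$7-|X|$ degrees of freedom, and the two are independent. The probability
that this $X$ is accepted and that its interval contains $y$ is therefore
the product (\ref{eq:z}). The other terms of (\ref{eq:I}) can only
enlarge $I$. The wrong results have not entered the argument.

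(ii) {\em If ${\cal X}$ consists of all pairs or of all triples, $z$
cannot be reduced.\/}

Shift the results in $X$ by $t$ and let $t\to\infty$. The complement of
any other $X'\in{\cal X}$ contains a shifted result $y_i$ and a sound
result $y_j$. Then
$\chi^2_{X'}\ge(y_i-y_j)^2/(\sigma_i^2+\sigma_j^2)\to\infty$. In the
limit only $X$ can be accepted, and the coverage tends to the left side
of (\ref{eq:z}).

(iii) {\em Suppose all eight results are sound. Consider any rule whose
confidence set shifts by $a$ when all $y_i$ shift by $a$. If its coverage
is at least $68.3\%$, its mean half-length is at least $s_\emptyset$.\/}

This is the standard optimality of the weighted mean. The set can be
written as $\bar y_\emptyset+J$, where $J$ depends only on the residuals
$y_i-\bar y_\emptyset$, which are independent of $\bar y_\emptyset$.
Among sets of length $|J|$, the centered interval has the largest normal
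probability. Since $\Phi$ is concave for positive arguments, the coverage
is at most
\begin{equation}
\left\langle2\Phi\!\left(\frac{|J|}{2s_\emptyset}\right)-1\right\rangle
\le2\Phi\!\left(\frac{\langle|J|\rangle}{2s_\emptyset}\right)-1\;,
\end{equation}
which proves the statement.

For $P=68.3\%$ we use the customary $\gamma=5\%$, so that $z=1.077$. The
limits on $\chi^2$ are 11.07 for pairs and 9.49 for triples. For $P=95\%$
we use $\gamma=2.5\%$, so that $z=2.232$, and the limits are 12.83 and
11.14.

\section{The modern data and the results}

The partial values are listed in Table~\ref{t:data}. The older
measurements, whose reliability was questioned in \cite{K}, are not used.
The sums over all eight entries are
$\sum\sigma_i^{-2}=0.08903$~kHz$^{-2}$,
$\sum y_i\sigma_i^{-2}=0.2382$~kHz$^{-1}$ and
$\sum y_i^2\sigma_i^{-2}=27.86$. Every fit below follows by subtracting
the omitted terms from them.

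\begin{table}[htbp]
\begin{center}
\begin{tabular}{cllcr}
 & Transition & Group & Input & $y_i$ [kHz]\\[0.8ex]
\hline
A & $2s-6p$ & MPQ \cite{A} & Sec.~II & $-1.6(4.0)$\\
B & $2s-8s/9s/10s$ & CSU \cite{B} & $cR_\infty$ & $2.9(9.7)$\\
C & $1s-3s$ & MPQ \cite{C} & 226(38) & $20.7(11.4)$\\
D & $2s-8d_{5/2}$ & CSU \cite{D} & 332(52) & $52.4(15.6)$\\
E & $2s-4p$ & MPQ \cite{E} & 76(96) & $-24.3(28.8)$\\
F & $2p_{1/2}-2s$ & York \cite{F} & Sec.~II & $-24.0(29.9)$\\
G & ionization & ETH \cite{G} & Sec.~II & $-61.7(28.8)$\\
H & $1s-3s$ & LKB \cite{H} & 530(140) & $111.8(42.0)$\\
\end{tabular}
\caption{Partial values of the Rydberg frequency. Numbers in the fourth
column are the published values of
$R_\infty-10\,973\,731.568$~m$^{-1}$ in units of $10^{-6}$~m$^{-1}$.
Ref.~\cite{B} quotes $cR_\infty$ directly.\label{t:data}}
\end{center}
\end{table}

The mean of all eight is $2.7$~kHz, with $s_\emptyset=3.35$~kHz. By (iii),
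the corresponding $0.0011$~fm is the best mean accuracy that experiments
with these uncertainties could provide if all were sound. They are not:
$\chi^2=27.2$ for 7 degrees of freedom, which has a probability of
$3\times10^{-4}$.

Nor is one wrong experiment sufficient. The smallest $\chi^2$ after a
single omission is 16.57, obtained by omitting D. If seven of the results
were sound, their $\chi^2$ would have to be at least that large, and for
6 degrees of freedom the probability of this is $1.1\%$. We conclude that
at least two of the modern experiments have errors that their stated
uncertainties do not describe.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{lrrrr}
Omitted & $\bar y_X$ [kHz] & $s_X$ [kHz] & $\chi^2_X$ & $p_X$\\[0.8ex]
\hline
DH & $-0.48$ & 3.44 & 9.47 & 0.532\\
DG & $1.16$ & 3.46 & 11.88 & 0.161\\
CD & $-1.77$ & 3.60 & 13.04 & 0.093\\
GH & $2.86$ & 3.39 & 15.47 & 0.026\\
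AD & $5.48$ & 6.68 & 15.74 & 0.045\\
DE & $0.62$ & 3.46 & 15.83 & 0.022\\
DF & $0.59$ & 3.45 & 15.90 & 0.021\\
AG & $16.29$ & 6.28 & 16.39 & 0.031\\
BD & $-0.11$ & 3.67 & 16.49 & 0.017\\
CH & $0.19$ & 3.52 & 17.48 & 0.010\\
AH & $10.59$ & 6.21 & 17.71 & 0.016\\
\hline
DGH & $0.41$ & 3.47 & 4.89 &\\
CDH & $-2.61$ & 3.61 & 5.67 &\\
CDG & $-0.82$ & 3.63 & 8.64 &\\
DEH & $-0.13$ & 3.47 & 8.78 &\\
DFH & $-0.16$ & 3.47 & 8.85 &\\
ADH & $2.72$ & 6.76 & 9.17 &\\
BDH & $-0.97$ & 3.68 & 9.33 &\\
ADG & $9.30$ & 6.87 & 9.99 &\\
DEG & $1.53$ & 3.48 & 11.08 &\\
AGH & $14.11$ & 6.36 & 11.10 &\\
\end{tabular}
\caption{The fits (\ref{eq:fit}) for all omitted pairs with
$\chi^2_X<19.5$ and all omitted triples with $\chi^2_X<11.14$. The
weights $p_X$ are defined after Eq.~(\ref{eq:post}). The 17 pairs not
shown have a total weight of 0.026.\label{t:fits}}
\end{center}
\end{table}

We therefore allow any two experiments to be wrong. The fits are given in
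Table~\ref{t:fits}. At $\gamma=5\%$ exactly one of the 28 pairs is
accepted, namely DH. Equation~(\ref{eq:I}) gives $y=-0.48\pm3.71$~kHz,
and with (\ref{eq:Rp}) we arrive at
\begin{eqnarray}
cR_\infty&=&3\,289\,841\,960\,249.5(3.7)~{\rm kHz}\;,\\
R_p&=&0.8424(12)~{\rm fm}\;.\label{eq:result}
\end{eqnarray}
The central value is the mean of the largest consistent subset. By (i),
the uncertainty already accounts for the fact that this subset was chosen
from the data. At $P=95\%$ the pair DG is accepted as well, and
\begin{equation}\label{eq:95}
0.8399~{\rm fm}\le R_p\le0.8454~{\rm fm}\;.
\end{equation}

The hypothesis can be weakened in two ways. Experiments of one laboratory
may share an error, so we first let ${\cal X}$ consist of the ten pairs
of laboratories. This allows, for example, all three MPQ results and both
CSU results to be wrong together. At both levels only the omission of CSU
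and LKB (the line BDH) is accepted. The other nine choices give
$\chi^2>15.4$ for five degrees of freedom or $\chi^2>11.8$ for at most
four. The result is $0.8422(13)$~fm. Second, we allow any three
experiments to be wrong. Some subsets without A are then accepted, and
the result is $0.8431(27)$~fm. Table~\ref{t:res} collects the intervals.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{lcc}
Assumption & $68.3\%$ & $95\%$\\[0.8ex]
\hline
A alone, assumed sound & 0.8407--0.8434 & 0.8394--0.8447\\
All $\sigma_i$ expanded by 1.97 & 0.8412--0.8455 & 0.8392--0.8476\\
\hline
Any 2 experiments wrong & 0.8412--0.8436 & 0.8399--0.8454\\
Any 2 laboratories wrong & 0.8409--0.8435 & 0.8395--0.8449\\
Any 3 experiments wrong & 0.8404--0.8458 & 0.8385--0.8517\\
\end{tabular}
\caption{Intervals for $R_p$ in fm, all obtained with
Eq.~(\ref{eq:Rp}). The first line uses the published $2s-6p$ centroid
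\cite{A}.\label{t:res}}
\end{center}
\end{table}

Statement (i) concerns repeated use of the procedure, and one may suspect
that the interval happens to be too short for these particular data. We
check this with an outlier model of the kind introduced by Box and Tiao
\cite{BT}. Let all pairs be equally probable a priori, and let $y$ and the
two unknown errors, in units of their $\sigma_i$, have wide uniform
distributions. Integration over those errors removes the two Gaussian
factors and leaves a posterior density proportional to
\begin{equation}\label{eq:post}
\sum_X\exp\left[-\frac{\chi_X^2}2-\frac{(y-\bar y_X)^2}{2s_X^2}\right].
\end{equation}
This is a mixture of normal distributions with weights
$p_X\propto s_X\exp(-\chi^2_X/2)$. It assigns probabilities of $64\%$ and
$92\%$ to the intervals (\ref{eq:result}) and (\ref{eq:95}), somewhat
below their nominal levels. Its shortest $68.3\%$ interval has a
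half-width of $0.0013$~fm.

The result has several limitations. The interval (\ref{eq:result}) is
short because the data locate both allowed faults outside A. Two is the
smallest number that the data admit, and they cannot prove that there is
no third. A reader who wants a reserve should use the last line of
Table~\ref{t:res}. Furthermore, (i) treats ${\cal X}$ and $\gamma$ as
fixed in advance, whereas we chose them with the data known. The pair DH
is the only one accepted for $\gamma$ between $3.7\%$ and $9\%$, but
$\gamma=2.5\%$ and $1\%$ would give uncertainties of $0.0014$ and
$0.0016$~fm. Finally, the two uncertainties of G could be added linearly.
The probability of $1.1\%$ then becomes $2.4\%$, the radius moves by
$0.0001$~fm, and the pair CD comes close to acceptance ($\chi^2=11.12$).
Including that pair would raise the uncertainty to $0.0014$~fm.

The muonic value in the same theory is $0.84076(39)$~fm \cite{MP}. Our
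result exceeds it by $0.0016(13)$~fm, or $1.3\,\sigma$. The plain mean of
the eight experiments, $0.8434(11)$~fm, would exceed it by $2.3\,\sigma$.
That apparent new tension is not significant once the inconsistency of
the optical data is taken into account.

We can also return to the two experiments discussed in \cite{K}. The
frequency $770\,649\,561\,570.9$~kHz of \cite{D} corresponds to
$y=52.4$~kHz, and $K=\frac{57}{448}\rho$. Our value of $y$ thus implies
$f(2s-8d_{5/2})=770\,649\,561\,564$~kHz. The Bohr, Dirac, recoil and Lamb
terms of the $8d_{5/2}-12d_{5/2}$ interval are $28\,542\,111\,385$,
$54\,490$, $5$ and $-50$~kHz, so that
$f(2s-12d_{5/2})=799\,191\,727\,394$~kHz. The LKB results for these two
hydrogen lines, as tabulated in \cite{K}, are higher by $20(6)$ and
$10(7)$~kHz. Both deviate in the same direction, as Ref.~\cite{K} thought
possible and as Ref.~\cite{A} already implies. The range
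$0.85$--$0.89$~fm lies entirely outside (\ref{eq:95}).

Concluding, ordinary hydrogen determines the proton charge radius to
$0.14\%$ even if any two of the eight modern experiments are arbitrarily
wrong. The numerical gain over the best single measurement is modest. It
is about $20\%$ against the published uncertainty and $11\%$ when the same
theory is used, and there is no gain in width at the $95\%$ level. By
(iii), little more can be expected without new measurements. The main
gain is that this accuracy no longer requires trusting a particular
experiment in advance. Our identification of D and H is statistical only,
and we have not found the physical origin of their deviations or of those
in the older LKB data.

\end{document}
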